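\documentclass[a4paper, 10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[english]{babel}

\title{Reductive groups and the Clebsch-Gordan problem\\ for arbitrary quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\vect}{vec}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
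\newtheorem{exmp}{Example}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $V$ be a representation of an arbitrary quiver over an algebraically closed field of characteristic zero. We show that the direct summands of the point-wise tensor powers of $V$ are governed by finitely many reductive groups. They are filtered by a finite chain of tensor ideals, in which each layer is either nilpotent or obeys the Clebsch-Gordan rule of one of these groups. It follows that the ring spanned by these summands has nilpotent nilradical and is finitely generated modulo it. We also characterise the nilpotent elements of the whole representation ring and describe the radical tensor ideals.
\end{abstract}

\section{Introduction}
In \cite{aitken}, Aitken determined the Jordan normal form of the Kronecker product of two Jordan blocks in characteristic zero. For invertible blocks of sizes $s$ and $t$ the resulting blocks have sizes $s+t-1, s+t-3,\ldots,|s-t|+1$, exactly as in the rule of Clebsch and Gordan for $SL_2$. This turned out to be a general phenomenon. Andr\'e-Kahn \cite{AK} and O'Sullivan \cite{OS} showed that in characteristic zero the finite dimensional indecomposable representations of any group multiply like the irreducible representations of a pro-reductive group. Their arguments rest on the existence of duals.

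Representations of a quiver can be tensored point-wise and arrow-wise \cite{Htensor}, but only those in which all arrows act invertibly have duals. The Clebsch-Gordan problem, which asks for the decomposition of such tensor products, has been treated one class at a time. Herschend solved it for type $\tilde{\mathbb{A}}$ in \cite{HA}, for Dynkin types $\mathbb{A}$, $\mathbb{D}$ and $\mathbb{E}_6$ in \cite{HD, HE}, and for string algebras in \cite{Hstring}. In the last case the answer has a layered form: the strings span an ideal, and modulo this ideal the bands of each shape multiply like Jordan blocks. All these solutions start from a list of the indecomposables, which is not available in wild type.

To reach wild quivers, Kinser studied the representation ring modulo its nilpotent elements. He introduced rank functors in \cite{Krank}, and used them in \cite{Ktree} to show that for a rooted tree the reduced ring is a finitely generated abelian group. He also showed that this fails for quivers that are not trees, and even for some trees. For acyclic quivers, Kinser-Schiffler \cite{KS} constructed families of orthogonal idempotents. Tensor powers of monoid representations have been studied through the growth of their number of summands \cite{COT, HT}. To our knowledge, neither the reduced ring nor the prime tensor ideals have been described for a general quiver.

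In this paper we describe both in characteristic zero, and find that the layered form seen for string algebras occurs for every quiver. For a module $V$, let $\gen V$ be the category of direct summands of direct sums of tensor powers of $V$. Any two modules lie in such a category, so each instance of the Clebsch-Gordan problem takes place in one of them. Theorems \ref{primes} and \ref{CG} say the following.
\begin{itemize}
\item The category $\gen V$ has only finitely many prime tensor ideals. Each of them comes with a reductive group and a tensor functor from $\gen V$ to its representations.
\item There is a finite chain of tensor ideals in $\gen V$ with one layer for each of these groups. The indecomposables in that layer correspond to the irreducible polynomial representations of the group. Modulo the lower layers they multiply by its Clebsch-Gordan rule.
\item All remaining layers of the chain are nilpotent.
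\end{itemize}
Theorem \ref{ring} draws the consequences for the ring spanned by the objects of $\gen V$. Its nilradical is nilpotent, and modulo the nilradical it is a finitely generated module over the subring generated by the exterior powers of $V$. Theorem \ref{global} treats the whole representation ring, and Theorem \ref{tensideal} treats tensor ideals. The proofs apply equally to quivers with semi-monomial relations, to monoids and to coherent sheaves on proper schemes.

We do not determine the products that fall in the nilpotent layers, and we give no combinatorial recipe for the groups. Thus the explicit formulae cited above are not superseded. Three examples explain the form of our results. Nilpotent layers cannot be avoided (Example \ref{three}), characteristic zero is necessary (Example \ref{charp}), and rank functors do not detect all non-nilpotent elements (Example \ref{norank}).

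The proof borrows several ideas. The reductive groups are produced by semisimplification as in \cite{AK}. The device of absorbing a trace into an alternating factor is due to Razmyslov \cite{Raz} and Zubrilin \cite{Zub}, and our induction on the size of that factor is modelled on the theory of polynomial identities. The passage between invariant tensors and polynomial invariants is used in a similar way by Schrijver \cite{Sch} and Derksen-Makam \cite{DM}. The main new step is Proposition \ref{descent}. It turns the tensor ideal generated by a power of a top exterior power into an ideal in a noetherian ring, and constructs smaller tensor functors from the zeros of that ideal.

\section{Preliminaries}
Throughout, $\Bbbk$ is an algebraically closed field of characteristic zero and $Q$ is a finite quiver, possibly with oriented cycles. All modules are finite dimensional. The category $\md \Bbbk Q$ is symmetric monoidal, with $(X\otimes Y)(x) = X(x)\otimes Y(x)$ for vertices $x$ and $(X\otimes Y)(\alpha) = X(\alpha)\otimes Y(\alpha)$ for arrows $\alpha$. Its unit $\chi_Q$ has $\Bbbk$ at each vertex and the identity at each arrow. The representation ring $R(\Bbbk Q)$ has the isoclasses of indecomposables as a $\ZZ$-basis, and its product is induced by $\otimes$.

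If an ideal $\mathcal{I}$ is semi-monomial, that is, generated by zero relations and commutativity relations, then $\md \Bbbk Q/\mathcal{I}$ is closed under tensor products and direct summands in $\md \Bbbk Q$ \cite{Hstring}. Its representation ring is then a subring of $R(\Bbbk Q)$, possibly without identity. So relations need no separate treatment.

We write $V^n$ for the $n$th tensor power of a module or vector space $V$. The exterior power $\ext{n}V$ is the image of the antisymmetrising idempotent on $V^n$. Let $\gen V$ be the full subcategory of direct summands of finite direct sums of the modules $V^n$, $n \geq 0$. It contains $V^0 = \chi_Q$, and its objects span a subring $R\gen V$ of $R(\Bbbk Q)$. Recall that an endomorphism of an indecomposable module is nilpotent or invertible.

Let $\mathcal{C}$ be $\gen V$ or $\md \Bbbk Q$. As in \cite{Hstring}, a \emph{tensor ideal} of $\mathcal{C}$ is a full subcategory $\cU$ closed under isomorphisms, finite direct sums, direct summands and tensoring with objects of $\mathcal{C}$. It spans an ideal $\ZZ\cU$ of the representation ring. The smallest tensor ideal $\cN(X)$ containing $X$ consists of the summands of the objects $X \otimes T$. Every indecomposable in a sum $\cU + \cU'$ of tensor ideals lies in $\cU$ or in $\cU'$. Two objects are \emph{isomorphic modulo $\cU$} if each indecomposable outside $\cU$ has the same multiplicity in both.

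A tensor ideal $\cP \neq \mathcal{C}$ is \emph{prime} if $X \otimes Y \in \cP$ implies $X \in \cP$ or $Y \in \cP$. A prime that contains a finite intersection of tensor ideals contains one of them. The empty intersection is understood to be $\mathcal{C}$.

A \emph{tensor functor} is a linear, strong symmetric monoidal functor. It need not be exact or faithful, and we suppress its structure isomorphisms. A \emph{point} of $\gen V$ is a tensor functor $\omega$ from $\gen V$ to the category $\vect \Bbbk$ of finite dimensional vector spaces. Its \emph{kernel} $\{X \mid \omega X = 0\}$ is a prime tensor ideal. Evaluation at a vertex is a point, and the kernels of these finitely many points intersect in zero. To define a point it suffices to define it on the tensor powers of $V$ and the morphisms between them.

Reductive groups are not assumed to be connected. Let $G \subset GL(E)$ be a closed reductive subgroup and $d = \dim E$. Its representation ring $R(G)$ is reduced, being a ring of characters. We call a representation \emph{polynomial} if it is a summand of a direct sum of tensor powers of $E$. These span a subring $R^+(G)$. Put $\det = \ext{d}E$. Since $E$ is faithful and $E^* \otimes \det \cong \ext{d-1}E$, every representation becomes polynomial after tensoring with a power of $\det$. Hence $R(G) = R^+(G)[\det^{-1}]$.

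We quote the following result, which goes back to Andr\'e-Kahn \cite{AK} and Deligne \cite{Del}.

\begin{thm}\label{semisimple}
Let $\mathcal{D}$ be an additive, idempotent complete, rigid linear symmetric monoidal category with a faithful tensor functor to $\vect \Bbbk$. Assume that every object is a summand of a direct sum of tensor products of copies of an object $D$ and its dual. Then there are a reductive group $G \subset GL(E)$ and a full tensor functor $\mathcal{D} \to \rep G$ that sends $D$ to $E$ and preserves dimensions.
\end{thm}

Indeed, the morphism spaces of $\mathcal{D}$ are finite dimensional and nilpotent endomorphisms have trace zero. So the quotient of $\mathcal{D}$ by the negligible morphisms is a semisimple tensor category \cite[Theorem 2.6]{EO}. All its dimensions are natural numbers and it is generated by one object, so it is the representation category of an algebraic group \cite[7.1 and 6.20]{Del}. This group is reductive by semisimplicity.

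\section{Methods}\label{methods}
In this section we attach a reductive group to a point of $\gen V$, and then construct smaller points that account for what the group does not see.

\begin{pro}\label{model}
For every point $\omega$ of $\gen V$ there are a reductive group $G \subset GL(E)$ and a tensor functor $\Phi : \gen V \to \rep G$ with the following properties.
\begin{enumerate}
\item $\Phi V = E$ and $\dim \Phi X = \dim \omega X$ for all $X$.
\item Every $G$-map $E^a \to E^b$ is a linear combination of partial traces, over the last $c$ factors, of maps $\Phi f$ with $f : V^{a+c} \to V^{b+c}$ and $c \geq 0$.
\end{enumerate}
\end{pro}
\begin{proof}
Put $D = \omega V$. Consider the tensor products of copies of $D$ and $D^*$. Take as morphisms the linear combinations of the maps generated, under composition and tensor product, by the symmetries, evaluation, coevaluation and all $\omega f$ with $f$ a morphism between tensor powers of $V$. Let $\mathcal{D}$ be obtained from this category by adjoining finite direct sums and images of idempotents. It satisfies the hypotheses of Theorem \ref{semisimple}, and $\omega$ factors through it.

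A morphism $D^a \to D^b$ in $\mathcal{D}$ is a linear combination of string diagrams with boxes $\omega f_1, \ldots, \omega f_l$. Placing the boxes side by side shows that such a diagram is a scalar multiple of a partial trace of $\omega(\sigma \circ (1_{V^a} \otimes f_1 \otimes \cdots \otimes f_l))$, where $\sigma$ is a permutation of tensor factors. The functor of Theorem \ref{semisimple} is full and preserves partial traces. So its composite with $\gen V \to \mathcal{D}$ has the required properties.
\end{proof}

We call $\Phi$ a \emph{reductive model} of $\omega$. For the rest of this section fix $\omega$ and $\Phi$. Let $\cP$ be their common kernel, and put
\[
d = \dim E, \qquad L = \ext{d}V.
\]
Thus $\Phi L = \det$.

Let $U$ be a vector space of dimension $d$ with trivial $G$-action. Set
\[
W = \Hom(U,E) \times \Hom(E,U), \qquad A = \Bbbk[W].
\]
For a linear map $g : E^a \to E^b$ and $w = (u,\phi) \in W$ define
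\[
g_w = \phi^{\otimes b} \circ g \circ u^{\otimes a} : U^a \to U^b.
\]
The \emph{coefficients} of $g$ are the functions $w \mapsto \xi(g_w)$ in $A$, where $\xi$ is a linear form on $\Hom(U^a,U^b)$. Since $(g \otimes g')_w = g_w \otimes g'_w$, the coefficients of $g \otimes g'$ form the span of the products of a coefficient of $g$ with one of $g'$.

A \emph{system} $M$ is a family of subspaces $M_{a,b} \subset \Hom(E^a,E^b)$, $a,b \geq 0$, each stable under permuting the factors of the source and of the target. Let $c(M) \subset A$ be the span of the coefficients of its members.

\begin{lem}\label{coeff}
A linear map $g : E^a \to E^b$ belongs to a system $M$ if and only if all its coefficients lie in $c(M)$. If $M$ is the system of all $G$-maps, then $c(M) = A^G$.
\end{lem}
\begin{proof}
Put $H = \Hom(E^a,E^b)$, $H' = \Hom(U^a,U^b)$ and $\Sigma = S_a \times S_b$. The component of $A$ of bidegree $(a,b)$ is $S^a(E^* \otimes U) \otimes S^b(E \otimes U^*)$. This is the space of $\Sigma$-coinvariants of $H \otimes H'^*$, and the class of $g \otimes \xi$ is the corresponding coefficient of $g$. The second claim follows, since taking $G$-invariants is exact.

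Suppose that $g \notin M_{a,b}$. The $\Sigma$-modules $H$ and $H'$ are isomorphic and semisimple, so there is a $\Sigma$-map $j : H \to H'$ with kernel $M_{a,b}$. Choose $\xi$ with $\xi(jg) \neq 0$. The linear form $h \otimes \eta \mapsto \eta(jh)$ on $H \otimes H'^*$ is $\Sigma$-invariant. It vanishes on the part of $c(M)$ of bidegree $(a,b)$, but not on the class of $g \otimes \xi$.
\end{proof}

The functor $\Phi$ is usually not full. The next result shows that a single power of $L$ repairs this.

\begin{pro}\label{full}
There is $m_0 \geq 1$ such that $\Phi$ is full on $\cN(L^m)$ for all $m \geq m_0$.
\end{pro}
\begin{proof}
If $d = 0$, then $\Phi$ is full and there is nothing to prove. Assume $d \geq 1$. Say that a $G$-map $g : E^a \to E^b$ is \emph{$m$-liftable} if $1_{\det^m} \otimes g = \Phi f$ for some $f : L^m \otimes V^a \to L^m \otimes V^b$. An $m$-liftable map is $(m+1)$-liftable, and all maps in the image of $\Phi$ are $0$-liftable.

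For fixed $m$, the $m$-liftable maps form a system that is closed under composition and under tensoring with identities. It is therefore also closed under tensor products, because $g \otimes g' = (g \otimes 1)(1 \otimes g')$. Note that $m$ does not increase here.

Let $\iota : \det \to E^d$ and $\pi : E^d \to \det$ be the canonical inclusion and projection. For $h \in \End(E)$ we have $\pi (h \otimes 1_{E^{d-1}}) \iota = \frac{1}{d}\tr(h)$. By linearity, every $h : E^a \otimes E \to E^b \otimes E$ satisfies
\[
(1_{E^b} \otimes \pi)(h \otimes 1_{E^{d-1}})(1_{E^a} \otimes \iota) = \tfrac{1}{d}\tr_E(h) \otimes 1_{\det},
\]
where $\tr_E$ is the partial trace over the last factor. Both $\iota$ and $\pi$ are in the image of $\Phi$. So if $h$ is $m$-liftable, then $\tr_E(h)$ is $(m+1)$-liftable. By Proposition \ref{model}, each $G$-map is $m$-liftable for some $m$.

By Hilbert's theorem and Lemma \ref{coeff}, the algebra $A^G$ is generated by the coefficients of finitely many $G$-maps. Choose $m_0 \geq 1$ so that these are $m_0$-liftable, and let $M$ be the system of all $m_0$-liftable maps. Then $c(M)$ is a subalgebra containing the generators, so $c(M) = A^G$. By Lemma \ref{coeff}, every $G$-map is $m_0$-liftable. As $\det$ is one-dimensional, $\Phi$ is full on the objects $L^m \otimes V^a$ for $m \geq m_0$. Hence it is full on their direct sums and summands.
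\end{proof}

\begin{cor}\label{stable}
The following statements hold.
\begin{enumerate}
\item\label{stable1} For $m \geq m_0$, the functor $\Phi$ induces a bijection from the isoclasses of indecomposables in $\cN(L^m)$ outside $\cP$ to the isoclasses of representations $\det^m \otimes \rho$ with $\rho$ irreducible and polynomial.
\item\label{stable2} If a tensor ideal $\cU$ is not contained in $\cP$, then $L^n \in \cU + \cP$ for all large $n$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $X, Y \in \cN(L^m)$ be indecomposables outside $\cP$. By fullness, $\End_G(\Phi X)$ is a non-zero quotient of a local ring, so $\Phi X$ is irreducible. If $\Phi X \cong \Phi Y$, lift an isomorphism and its inverse. The two composites of the lifts are not nilpotent, so $X \cong Y$. Decomposing $L^m \otimes V^n$ shows that the representations $\Phi X$ are exactly those in statement \ref{stable1}.

Now let $X \in \cU$ lie outside $\cP$. For large $n$ the representation $(\Phi X)^* \otimes \det^n$ is polynomial, and hence a summand of some $\Phi Y$. So $\det^{m_0+n}$ is a summand of $\Phi(L^{m_0} \otimes X \otimes Y)$. The object $L^{m_0+n}$ has exactly one indecomposable summand outside $\cP$. By statement \ref{stable1} it is a summand of $L^{m_0} \otimes X \otimes Y$, and so lies in $\cU$.
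\end{proof}

We proceed to construct new points. Call an idempotent $p \in \End(E)$ \emph{multiplicative} if $p \neq 1$ and
\[
p^{\otimes c}\, \Phi(f')\, \Phi(f)\, p^{\otimes a} = p^{\otimes c}\, \Phi(f')\, p^{\otimes b}\, \Phi(f)\, p^{\otimes a}
\]
for all $f : V^a \to V^b$ and $f' : V^b \to V^c$. In this case the assignments $V^a \mapsto (pE)^a$ and $f \mapsto p^{\otimes b}\Phi(f)p^{\otimes a}$ respect composition, tensor products and symmetries. They define a point $\omega_p$, which we call a \emph{compression} of $\Phi$. We have $\dim \omega_p V < d$, and the kernel of $\omega_p$ contains $\cP$ and $L$.

Call $X \in \gen V$ \emph{homogeneous} if it is given as the image of an idempotent $\epsilon_X$ on some $V^a$. Every indecomposable can be given in this way. Exterior powers of $V$ are homogeneous, and so are tensor products of homogeneous objects.

\begin{lem}\label{finite}
The compressions of $\Phi$ have only finitely many distinct kernels.
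\end{lem}
\begin{proof}
The multiplicative idempotents form a Zariski closed subset of $\End(E)$, since an idempotent differs from $1$ exactly when its trace lies in $\{0, \ldots, d-1\}$. For homogeneous $X$, the function
\[
p \mapsto \dim \omega_p X = \tr(p^{\otimes a}\Phi(\epsilon_X))
\]
is regular and takes finitely many values. So the kernel of $\omega_p$ depends only on the connected component of $p$.
\end{proof}

The following lemma gives a way to find compressions.

\begin{lem}\label{compress}
Let $w = (u,\phi) \in W$ and suppose that $\phi u$ has rank $e < d$. Assume that $(\Phi f)_w = 0$ for every morphism $f$ between tensor powers of $V$ that factors through an object of $\cN(\ext{e+1}V)$. Then there is a multiplicative idempotent $p$ such that
\[
(\Phi f)_w = (p^{\otimes b}\,\Phi(f)\,p^{\otimes a})_w
\]
for all $f : V^a \to V^b$.
\end{lem}
\begin{proof}
Choose $x_1, \ldots, x_e \in U$ and $y_1, \ldots, y_e \in U^*$ with $y_i(\phi u x_j) = \delta_{ij}$. Define $s \in \End(U)$ by $s(x) = \sum_j y_j(x)x_j$. Then $p = us\phi$ is an idempotent of rank $e$. Put $q = 1-p$, and let $\mathrm{alt} \in \End(V^{e+1})$ be the sum of all permutations of the factors with their signs. For all $v \in E$,
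\begin{equation}\label{alt}
(1 \otimes y_1\phi \otimes \cdots \otimes y_e\phi)\,\Phi(\mathrm{alt})\,(v \otimes ux_1 \otimes \cdots \otimes ux_e) = qv.
\end{equation}
Indeed, if $v \in pE$ then $v$ lies in the span of the $ux_j$, and both sides vanish. If $pv = 0$ then $y_i\phi v = 0$ for all $i$. So only the identity permutation contributes, and both sides equal $v$.

Let $f : V^a \to V^b$ and $f' : V^b \to V^c$. Consider a map
\[
g = t''\,\Phi(f')\,t'\,\Phi(f)\,t,
\]
where $t$, $t'$ and $t''$ are tensor products of copies of $1_E$ and $q$, with $l \geq 1$ copies of $q$ in total. For each copy of $q$ introduce $e$ new tensor factors, and replace that copy by $\mathrm{alt}$ acting on its own factor and these new ones. Let all other maps act as the identity on the new factors. This defines a morphism $h : V^{a+le} \to V^{c+le}$ that factors through an object of $\cN(\ext{e+1}V)$, so $(\Phi h)_w = 0$. By (\ref{alt}), the map $g_w$ is obtained from $(\Phi h)_w$ by inserting the $x_j$ and applying the $y_j$ in the new factors. Hence $g_w = 0$.

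Expanding $p = 1-q$ in each factor we obtain
\[
(p^{\otimes c}\,\Phi(f')\,\Phi(f)\,p^{\otimes a})_w = (\Phi(f')\,\Phi(f))_w = (\Phi(f')\,p^{\otimes b}\,\Phi(f))_w.
\]
The first equality with $f' = 1$ is the formula in the statement. Any linear map $k : E^a \to E^c$ satisfies $p^{\otimes c}kp^{\otimes a} = (us)^{\otimes c}k_w(s\phi)^{\otimes a}$. So the second equality shows that $p$ is multiplicative.
\end{proof}

We can now prove the main result of this section.

\begin{pro}\label{descent}
Let $m \geq m_0$, and let $\cR$ be the intersection of the kernels of all compressions of $\Phi$. There is $N \geq 1$ such that the tensor product of any $N$ objects of $\cR$ lies in $\cN(L^m) + \cP$.
\end{pro}
\begin{proof}
Put $\cU = \cN(L^m) + \cP$. Let $M$ be the system of all maps $\Phi f$, where $f$ is a morphism between tensor powers of $V$ that factors through an object of $\cU$. Since $\Phi$ vanishes on $\cP$, we obtain the same system by using only the objects $L^m \otimes T$ with $T \in \gen V$.

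We first show that $\mathfrak{a} = c(M)$ is an ideal of $A^G$. Let $f = f_2f_1$, where $f_1 : V^a \to L^m \otimes T$ and $f_2 : L^m \otimes T \to V^b$. Let $g : E^{a'} \to E^{b'}$ be any $G$-map. By Proposition \ref{full} there is a morphism
\[
\tilde g : L^m \otimes T \otimes V^{a'} \to L^m \otimes T \otimes V^{b'}
\]
with $\Phi\tilde g = 1 \otimes g$. Then $\Phi f \otimes g = \Phi((f_2 \otimes 1)\tilde g(f_1 \otimes 1))$ belongs to $M$. By Lemma \ref{coeff}, $\mathfrak{a}$ is an ideal.

Let $Z \subset W$ be the zero set of $\mathfrak{a}$. Thus $w \in Z$ if and only if $g_w = 0$ for all $g \in M$. By the Nullstellensatz and because $A$ is noetherian, there is $N \geq 1$ such that any product of $N$ functions vanishing on $Z$ lies in $\mathfrak{a}A$. Moreover, $\mathfrak{a}A \cap A^G = \mathfrak{a}$ since $G$ is reductive. Say that a homogeneous object $X$ \emph{vanishes at $w$} if $(\Phi\epsilon_X)_w = 0$. We claim:
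\begin{itemize}
\item[$(*)$] If $X_1, \ldots, X_N$ are homogeneous and vanish on $Z$, then $X_1 \otimes \cdots \otimes X_N \in \cU$.
\end{itemize}
Let $\epsilon$ be the tensor product of their idempotents. All coefficients of $\Phi\epsilon$ lie in $\mathfrak{a}$. By Lemma \ref{coeff}, $\Phi\epsilon = \Phi f$ for some $f$ that factors through an object of $\cU$. Let $Y$ be an indecomposable summand of $X_1 \otimes \cdots \otimes X_N$ outside $\cP$. Composing $f$ with the inclusion of $Y$ and the projection onto $Y$ gives an endomorphism of $Y$ that $\Phi$ sends to the identity. It is not nilpotent, so it is invertible and $Y \in \cU$. This proves $(*)$.

It remains to show that every indecomposable $X \in \cR$ vanishes on $Z$. Suppose that it does not. Among the elements of $Z$ at which $X$ does not vanish, choose $w = (u,\phi)$ such that the rank $e$ of $\phi u$ is maximal. Note that $\ext{j}V$ vanishes at an element $(u',\phi')$ exactly when $\phi'u'$ has rank less than $j$. Since $L^m \in \cU$ vanishes on $Z$, we have $e < d$.

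By the maximality of $e$, the object $X \otimes \ext{e+1}V$ vanishes on $Z$. By $(*)$, its $N$th tensor power lies in $\cU$. Let $f$ be a morphism between tensor powers of $V$ that factors through an object of $\cN(\ext{e+1}V)$. Then $(\epsilon_X \otimes f)^{\otimes N}$ factors through an object of $\cU$, and hence
\[
\big((\Phi\epsilon_X)_w \otimes (\Phi f)_w\big)^{\otimes N} = 0.
\]
As $(\Phi\epsilon_X)_w \neq 0$, it follows that $(\Phi f)_w = 0$. Now Lemma \ref{compress} provides a multiplicative idempotent $p$ with $(p^{\otimes a}\Phi(\epsilon_X)p^{\otimes a})_w = (\Phi\epsilon_X)_w \neq 0$. So $\omega_pX \neq 0$, which contradicts $X \in \cR$.
\end{proof}

\section{Arbitrary quivers}
In this section we iterate the constructions above to describe the tensor product in $\gen V$ for any $\Bbbk Q$-module $V$.

\begin{thm}\label{primes}
The category $\gen V$ has only finitely many prime tensor ideals. Each of them is the kernel of a point obtained from evaluation at a vertex by passing finitely many times to a compression of a reductive model.
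\end{thm}
\begin{proof}
We construct a set $\Omega$ of points, starting with the evaluations at the vertices. For each point added to $\Omega$ choose a reductive model, and add one compression of it for each kernel that occurs. By Lemma \ref{finite} this adds finitely many points, and they give $V$ smaller dimension. So $\Omega$ is finite.

Let $\cQ$ be a prime. The kernels of the evaluations intersect in zero, so $\cQ$ contains one of them. Choose $\omega \in \Omega$ whose kernel $\cP$ is contained in $\cQ$, with $\dim \omega V$ minimal. Suppose that $\cP \neq \cQ$, and use the notation of Section \ref{methods}. By Corollary \ref{stable}, $\cQ$ contains $\cN(L^m) + \cP$ for large $m$. By Proposition \ref{descent} and because $\cQ$ is prime, $\cR \subset \cQ$. As $\cR$ is a finite intersection, $\cQ$ contains the kernel of a compression. This contradicts the choice of $\omega$.
\end{proof}

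From now on let $\cP_1, \ldots, \cP_r$ be the primes of $\gen V$, numbered so that $\cP_i \subset \cP_j$ implies $i \leq j$. For each $i$ choose a point with kernel $\cP_i$ and a reductive model
\[
\Phi_i : \gen V \to \rep G_i, \qquad G_i \subset GL(E_i).
\]
Put $d_i = \dim E_i$ and $L_i = \ext{d_i}V$. For a positive integer $m$ define
\[
\cU_i = \bigcap_{j > i}\cP_j, \qquad \cS_i = \cU_i \cap (\cN(L_i^m) + \cP_i).
\]
Since $\cU_{i-1} = \cU_i \cap \cP_i$, we obtain a chain of tensor ideals
\[
0 = \cU_0 \subset \cS_1 \subset \cU_1 \subset \cS_2 \subset \cdots \subset \cS_r \subset \cU_r = \gen V.
\]
We write $[\sigma : \tau]$ for the multiplicity of an irreducible representation $\tau$ in a representation $\sigma$.

\begin{thm}\label{CG}
For every sufficiently large $m$ there is $N \geq 1$ such that the following statements hold for all $1 \leq i \leq r$.
\begin{enumerate}
\item\label{CG1} The indecomposables in $\cS_i$ outside $\cU_{i-1}$ are classified by the irreducible polynomial representations $\rho$ of $G_i$. The module $X_i(\rho)$ corresponding to $\rho$ satisfies $\Phi_iX_i(\rho) \cong \det^m \otimes \rho$.
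\item\label{CG2} For all $T \in \gen V$ and all $\rho$ there is $Y \in \cU_{i-1}$ such that
\[
T \otimes X_i(\rho) \cong Y \oplus \bigoplus_\tau\, [\Phi_iT \otimes \rho : \tau]\, X_i(\tau).
\]
In particular, modulo $\cU_{i-1}$,
\[
X_i(\sigma) \otimes X_i(\rho) \cong \bigoplus_\tau\, [{\det}^m \otimes \sigma \otimes \rho : \tau]\, X_i(\tau).
\]
\item\label{CG3} The tensor product of any $N$ objects of $\cU_i$ lies in $\cS_i$.
\end{enumerate}
\end{thm}
\begin{proof}
No $\cP_j$ with $j > i$ is contained in $\cP_i$, so $\cU_i \not\subset \cP_i$. By Corollary \ref{stable}, we have $L_i^m \in \cU_i + \cP_i$ for large $m$. Take $m$ so large that this holds and Proposition \ref{full} applies, for every $i$. Then the indecomposables in $\cS_i$ outside $\cU_{i-1}$ are exactly those in $\cN(L_i^m)$ outside $\cP_i$. So statement \ref{CG1} follows from Corollary \ref{stable}.

The module $T \otimes X_i(\rho)$ lies in $\cS_i$, and $\Phi_i$ vanishes on $\cU_{i-1}$. Applying $\Phi_i$ therefore determines the multiplicities of its summands outside $\cU_{i-1}$. This gives statement \ref{CG2}.

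The kernel of a compression of $\Phi_i$ is a prime that strictly contains $\cP_i$. It is therefore some $\cP_j$ with $j > i$, and contains $\cU_i$. Statement \ref{CG3} now follows from Proposition \ref{descent}.
\end{proof}

The formula for two bands of the same shape in \cite[Theorem 3]{Hstring} has the form of statement \ref{CG2}. There the multiplicities come from $SL_2$ and the strings make up the term $Y$. The next example shows a non-trivial nilpotent layer.

\begin{exmp}\label{three}
Let $Q$ be the three subspace quiver and $V$ a plane with three distinct lines. Let $S$ be the simple module at the sink and $P_1, P_2, P_3$ the indecomposable projectives at the sources. Then
\[
V \otimes V \cong P_1 \oplus P_2 \oplus P_3 \oplus S, \qquad V \otimes P_j \cong P_j \oplus S.
\]
The indecomposables of $\gen V$ are $S$, $P_1$, $P_2$, $P_3$, $V$ and $\chi_Q$. Its primes are the kernels of the four evaluations together with $\cN(V)$. The five layers $\cS_i/\cU_{i-1}$ contain $S$, $P_1$, $P_2$, $P_3$ and $\chi_Q$ respectively, so all $G_i$ are trivial. The module $V$ lies in the nilpotent layer $\cU_4/\cS_4$. Correspondingly, $[V] - [P_1] - [P_2] - [P_3] + [S]$ has square zero.
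\end{exmp}

\begin{exmp}\label{charp}
Theorem \ref{primes} fails in characteristic $\ell > 0$. Take an algebraically closed field that is not algebraic over $\mathbb{F}_\ell$, and two matrices generating a Zariski dense subgroup of $SL_2$. They define a module $V$ over the double loop quiver, and $\gen V$ is the category of tilting modules of $SL_2$. It has infinitely many primes, namely the kernels of the functors to the categories $\mathrm{Ver}_{\ell^n}$ of \cite{BEO}.
\end{exmp}

The proofs above, and those in the next two sections, use only two properties of the categories $\gen V$. They are idempotent complete linear symmetric monoidal categories with finite dimensional morphism spaces, and each has finitely many points whose kernels intersect in zero. So our theorems also hold for finite dimensional representations of any monoid, where the forgetful functor serves as the point. They hold as well for coherent sheaves on a proper $\Bbbk$-scheme. In that case partition the scheme into finitely many connected, reduced, locally closed subschemes on which $V$ is locally free, and take the fibre at one closed point of each.

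\section{Representation ring}
We keep the notation of the previous section, and also write $\Phi_i$ for the induced ring homomorphism $R\gen V \to R(G_i)$. We need the following variant of a finiteness theorem of Segal \cite{Seg}. The proof follows his use of Cartan subgroups.

\begin{lem}\label{segal}
Let $G \subset GL(E)$ be reductive and $d = \dim E$. Then $R^+(G)$ is a finitely generated module over the subring generated by $[\ext{1}E], \ldots, [\ext{d}E]$.
\end{lem}
\begin{proof}
Unipotent elements lie in the identity component $G^0$, so each component $C$ of $G$ contains a semisimple element $g$. Let $H$ be the identity component of its centraliser. It is reductive, so the conjugates of a maximal torus $H_0$ are dense in $H$. The map $G^0 \times H \to C$, $(x,h) \mapsto xghx^{-1}$ has surjective differential at $(1,1)$, because $\mathrm{Lie}\,G = \mathrm{Lie}\,H \oplus \mathrm{im}(\mathrm{Ad}\,g - 1)$. Hence the conjugates of $gH_0$ are dense in $C$.

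Let $D_C$ be the closed subgroup generated by $g$ and $H_0$. It is diagonalisable, and we have shown that restriction $R(G) \to \prod_C R(D_C)$ is injective. The image of $R^+(G)$ in $R(D_C)$ lies in the subring generated by the weights of $E$. These are roots of the monic polynomial $\sum_j(-1)^j[\ext{j}E]\,t^{d-j}$. So $R^+(G)$ is a submodule of a finitely generated module over a noetherian ring.
\end{proof}

\begin{thm}\label{ring}
Let $d$ be the largest of the dimensions $\dim V(x)$. The following statements hold.
\begin{enumerate}
\item\label{ring1} The nilradical $\mathfrak{n}$ of $R\gen V$ is a nilpotent ideal. It is the kernel of
\[
(\Phi_1, \ldots, \Phi_r) : R\gen V \to R(G_1) \times \cdots \times R(G_r).
\]
\item\label{ring2} The ring $R\gen V/\mathfrak{n}$ is a finitely generated module over the subring generated by $[\ext{1}V], \ldots, [\ext{d}V]$. In particular it is a finitely generated ring.
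\item\label{ring3} Each $\Phi_i$ induces an isomorphism from $(R\gen V/\ZZ\cP_i)[L_i^{-1}]$ to $R(G_i)$.
\item\label{ring4} Every ring homomorphism from $R\gen V$ to a field factors through exactly one $\Phi_i$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $m$ and $N$ be as in Theorem \ref{CG}, and let $\mathfrak{k}$ be the kernel in statement \ref{ring1}. It contains $\mathfrak{n}$ because the rings $R(G_i)$ are reduced. By Theorem \ref{CG},
\[
(\ZZ\cU_i)^N \subset \ZZ\cS_i \quad\text{and}\quad \mathfrak{k} \cap \ZZ\cS_i \subset \ZZ\cU_{i-1}.
\]
By induction $\mathfrak{k}^{N^j} \subset \ZZ\cU_{r-j}$. So $\mathfrak{k}^{N^r} = 0$, which proves statement \ref{ring1}.

It follows that $R\gen V/\mathfrak{n}$ embeds in $\prod_i R^+(G_i)$. Regard both as modules over $\ZZ[t_1, \ldots, t_d]$, with $t_j$ acting as $[\ext{j}V]$. We have $d_i \leq d$ since $\ext{d+1}V = 0$. So the product is a finitely generated module by Lemma \ref{segal}, and statement \ref{ring2} follows.

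The map in statement \ref{ring3} is surjective, because its image contains $\det^{-1}$ and all $\det^m \otimes \rho$ with $\rho$ irreducible and polynomial. If $\Phi_i(z) = 0$, then $z[L_i]^m$ lies in $\ZZ\cN(L_i^m)$ and in the kernel of $\Phi_i$. By Corollary \ref{stable} it lies in $\ZZ\cP_i$. So the map is also injective.

Let $\theta$ be a homomorphism to a field, and choose $i$ minimal with $\theta(\ZZ\cU_i) \neq 0$. As $(\ZZ\cU_i)^N \subset \ZZ\cS_i$, there is $X = X_i(\rho)$ with $\theta[X] \neq 0$. For $Y \in \cP_i$ we have $X \otimes Y \in \cU_{i-1}$, and so $\theta[Y] = 0$. By Theorem \ref{CG}, the modules
\[
X \otimes X \quad\text{and}\quad L_i^m \otimes \bigoplus_\tau\, [\rho \otimes \rho : \tau]\, X_i(\tau)
\]
are isomorphic modulo $\cU_{i-1}$. Hence $\theta[L_i] \neq 0$, and $\theta$ factors through $\Phi_i$ by statement \ref{ring3}.

Finally, suppose that $\theta$ factors through $\Phi_i$. Then $\theta[L_i] \neq 0$. By Corollary \ref{stable}, every tensor ideal on which $\theta$ vanishes is contained in $\cP_i$. So $\theta$ determines $\cP_i$.
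\end{proof}

\begin{cor}
The tensor powers of $V$ have only finitely many isoclasses of indecomposable summands if and only if all the groups $G_i$ are finite.
\end{cor}
\begin{proof}
If the groups are finite, then $R\gen V/\mathfrak{n}$ is a finitely generated abelian group. So $[V]$ is a root of a monic integral polynomial, of degree $n$ say. Then every indecomposable in $\gen V$ is a summand of some $V^j$ with $j < n$.

Conversely, if there are finitely many indecomposables, then $G_i$ has finitely many irreducible polynomial representations. So $\det$ has finite order and all representations are polynomial. Hence $G_i$ is finite.
\end{proof}

We turn to the whole ring $R(\Bbbk Q)$. Let $\cP$ be a prime tensor ideal of $\md \Bbbk Q$. Call a module $T$ a \emph{line modulo $\cP$} if $T \notin \cP$ and $\ext{2}T \in \cP$. Let $R_\cP$ be obtained from $R(\Bbbk Q)/\ZZ\cP$ by inverting the classes of all lines modulo $\cP$.

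\begin{thm}\label{global}
The following statements hold.
\begin{enumerate}
\item\label{global1} Each $R_\cP$ is a direct limit of representation rings of reductive groups.
\item\label{global2} Every ring homomorphism from $R(\Bbbk Q)$ to a field factors through exactly one $R_\cP$.
\item\label{global3} An element $[X] - [Y]$ of $R(\Bbbk Q)$ is nilpotent if and only if for every prime $\cP$ there is a line $T$ modulo $\cP$ such that $X \otimes T$ and $Y \otimes T$ are isomorphic modulo $\cP$.
\end{enumerate}
\end{thm}
\begin{proof}
For each module $V$, the ideal $\cP \cap \gen V$ is one of the primes $\cP_i$ of $\gen V$. An object $T \in \gen V$ is a line modulo $\cP$ if and only if $\dim \Phi_iT = 1$. So lines are closed under tensor products, $L_i$ is a line, and all lines in $\gen V$ become units in $R(G_i)$. By Theorem \ref{ring}, $R(G_i)$ is the localisation of $R\gen V/\ZZ\cP_i$ at the lines in $\gen V$. The categories $\gen V$ form a directed family with union $\md \Bbbk Q$. This proves statement \ref{global1}.

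Let $\theta$ be a homomorphism to a field and $\cP$ the largest tensor ideal on which it vanishes. If $X, Y \notin \cP$, there are $X' \in \cN(X)$ and $Y' \in \cN(Y)$ on which $\theta$ is non-zero. Then $X' \otimes Y' \in \cN(X \otimes Y)$ shows that $X \otimes Y \notin \cP$. So $\cP$ is prime.

Let $T$ be a line modulo $\cP$. Choose $T'$ and a summand $X$ of $T \otimes T'$ with $\theta[X] \neq 0$, and put $V = T \oplus T'$. On $R\gen V$ the map $\theta$ factors through some $\Phi_j$. As seen in the proof of Theorem \ref{ring}, $\cP \cap \gen V \subset \cP_j$. Hence $\ext{2}\Phi_jT = 0$, while $\Phi_jT \neq 0$ because $\Phi_jX \neq 0$. So $\Phi_jT$ is a unit and $\theta[T] \neq 0$. Thus $\theta$ factors through $R_\cP$.

Suppose that $\theta$ also factors through $R_\cQ$. Then $\cQ \subset \cP$. If $X \in \cP$ were outside $\cQ$, then the highest exterior power of $X$ outside $\cQ$ would be a line modulo $\cQ$ on which $\theta$ vanishes. This is impossible, and statement \ref{global2} follows.

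The rings $R_\cP$ are reduced by statement \ref{global1}. So by statement \ref{global2}, an element is nilpotent if and only if it vanishes in every $R_\cP$. This is statement \ref{global3}.
\end{proof}

For rooted trees, nilpotence is detected by Kinser's rank functors \cite{Ktree}. Recall from \cite{Krank} that these are attached to morphisms $F : P \to Q$ from connected quivers $P$. The rank functor sends $X$ to the image of the largest submodule of $F^*X$ with all maps surjective in the largest quotient of $F^*X$ with all maps injective. The result is a $\Bbbk P$-module in which all arrows act invertibly. Our last example shows that these functors are not enough in general, even if one keeps the whole $\Bbbk P$-module and not only its dimension.

\begin{exmp}\label{norank}
Let $Q$ have an arrow $\alpha : x \to y$ and a loop $\beta$ at $y$. For a non-empty finite set $B \subset \Bbbk \setminus \{0\}$ define $V_B$ as follows. Put $V_B(x) = \Bbbk$, and let $V_B(y)$ have basis $\{v_b\}_{b \in B}$, with $\alpha(1) = \sum_b v_b$ and $\beta v_b = bv_b$. These modules are indecomposable and pair-wise non-isomorphic. Modulo the modules that vanish at $x$ we have
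\[
V_B \otimes V_C \cong V_{BC}, \qquad BC = \{bc \mid b \in B,\ c \in C\}.
\]
Indeed, $V_{BC}$ is the submodule generated at $x$, and it has a complement because $\beta$ is diagonalisable.

Take $B = \{1,2\}$ and $C = \{1,3\}$. Let $M_B \subset V_B$ and $M_C \subset V_C$ be the largest submodules vanishing at $x$, and put
\[
z = [V_B] - [M_B] - [V_C] + [M_C].
\]
For each $n$ the product sets $B^jC^{n-j}$, $0 \leq j \leq n$, are distinct. So $z$ is not nilpotent.

Now let $F : P \to Q$ with $P$ connected. If no vertex lies over $x$, then $F^*V_B = F^*M_B$ and $F^*V_C = F^*M_C$. Otherwise the rank functor vanishes on $M_B$ and $M_C$, and has dimension at most one on $V_B$ and $V_C$. The lines spanned by $\beta^j\alpha(1)$, $j \in \ZZ$, are distinct in both modules. So on each of them the rank functor is non-zero exactly when there is a function $P_0 \to \ZZ$ that is zero at both ends of every arrow over $\alpha$ and increases by one along every arrow over $\beta$. Its value is then $\chi_P$. In all cases the rank functor sends $z$ to zero.
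\end{exmp}

\section{Tensor ideals}
For string algebras the tensor ideals are described in \cite{Hstring} by means of the classification of indecomposables. For a general quiver we describe them up to radical. The \emph{radical} $\sqrt{\cU}$ of a tensor ideal $\cU$ consists of the objects having a tensor power in $\cU$, and $\cU$ is \emph{radical} if $\cU = \sqrt{\cU}$.

\begin{thm}\label{tensideal}
The following statements hold.
\begin{enumerate}
\item\label{ideal1} Let $\cU$ be a tensor ideal of $\gen V$. Then $\sqrt{\cU}$ is the intersection of the primes $\cP_i$ containing $\cU$. Moreover, there is $n$ such that the tensor product of any $n$ objects of $\sqrt{\cU}$ lies in $\cU$.
\item\label{ideal2} The radical tensor ideals of $\gen V$ correspond bijectively to the upward closed subsets of the finite poset $\{\cP_1, \ldots, \cP_r\}$.
\item\label{ideal3} For every prime $\cP$ of $\md \Bbbk Q$, the formula
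\[
\rk_\cP X = \max\{e \mid \ext{e}X \notin \cP\}
\]
defines a ring homomorphism $R(\Bbbk Q) \to \ZZ$. A module $X$ lies in $\cP$ if and only if $\rk_\cP X = 0$.
\item\label{ideal4} Let $X$ and $Y$ be $\Bbbk Q$-modules. Some tensor power of $X$ is a direct summand of a module $Y \otimes T$ if and only if $\rk_\cP Y = 0$ implies $\rk_\cP X = 0$ for every prime $\cP$ of $\md \Bbbk Q$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\cR$ be the intersection of the primes $\cP_i$ containing $\cU$. Clearly $\sqrt{\cU} \subset \cR$. By Corollary \ref{stable} we may take $m$ in Theorem \ref{CG} so large that $L_i^m \in \cU + \cP_i$ whenever $\cU \not\subset \cP_i$. For such $i$ we get $\cS_i \subset \cU + \cU_{i-1}$. For all other $i$ we have $\cR \subset \cP_i$, and so $\cR \cap \cS_i \subset \cU_{i-1}$.

It follows that the tensor product of $N$ objects of $\cR \cap (\cU + \cU_i)$ lies in $\cR \cap (\cU + \cU_{i-1})$. By induction, the tensor product of $N^r$ objects of $\cR$ lies in $\cU$. This proves statement \ref{ideal1}. A prime contains an intersection of primes only if it contains one of them, so statement \ref{ideal2} follows.

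Given modules $X$ and $Y$, put $V = X \oplus Y$. By Theorem \ref{primes}, the prime $\cP \cap \gen V$ is the kernel of a point $\omega$. Since $\omega$ commutes with exterior powers, $\rk_\cP$ agrees with $\dim \omega$ on $\gen V$. This proves statement \ref{ideal3}.

In statement \ref{ideal4} the condition on ranks is clearly necessary. Suppose that no tensor power of $X$ lies in the tensor ideal $\cN(Y)$ of $\md \Bbbk Q$. By Zorn's lemma there is a tensor ideal $\cP \supset \cN(Y)$ that is maximal among those containing no power of $X$. If $T, T' \notin \cP$, then $\cP + \cN(T)$ and $\cP + \cN(T')$ contain powers of $X$. So does $\cP + \cN(T \otimes T')$, and hence $T \otimes T' \notin \cP$. Thus $\cP$ is a prime with $\rk_\cP Y = 0$ and $\rk_\cP X \neq 0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{aitken} A. C. Aitken. The normal form of compound and induced matrices. \emph{Proc. London Math. Soc.} 38 (1935), 354--376.

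\bibitem{AK} Y. Andr\'e and B. Kahn. Nilpotence, radicaux et structures mono\"{\i}dales. With an appendix by P. O'Sullivan. \emph{Rend. Sem. Mat. Univ. Padova} 108 (2002), 107--291.

\bibitem{BEO} D. Benson, P. Etingof and V. Ostrik. New incompressible symmetric tensor categories in positive characteristic. \emph{Duke Math. J.} 172 (2023), 105--200.

\bibitem{COT} K. Coulembier, V. Ostrik and D. Tubbenhauer. Growth rates of the number of indecomposable summands in tensor powers. \emph{Algebr. Represent. Theory} 27 (2024), 1033--1062.

\bibitem{Del} P. Deligne. Cat\'egories tannakiennes. In \emph{The Grothendieck Festschrift, Vol. II}, 111--195. Birkh\"auser, 1990.

\bibitem{DM} H. Derksen and V. Makam. Invariant theory and wheeled PROPs. arXiv:1909.00443.

\bibitem{EO} P. Etingof and V. Ostrik. On semisimplification of tensor categories. arXiv:1801.04409.

\bibitem{HT} D. He and D. Tubbenhauer. Tensor powers of representations of (diagram) monoids. arXiv:2508.04054.

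\bibitem{HA} M. Herschend. Solution to the Clebsch-Gordan problem for representations of quivers of type $\tilde{\mathbb{A}}_n$. \emph{J. Algebra Appl.} 4 (2005), 481--488.

\bibitem{Htensor} M. Herschend. Tensor products on quiver representations. \emph{J. Pure Appl. Algebra} 212 (2008), 452--469.

\bibitem{HE} M. Herschend. On the representation rings of quivers of exceptional Dynkin type. \emph{Bull. Sci. Math.} 132 (2008), 395--418.

\bibitem{HD} M. Herschend. On the representation ring of a quiver. \emph{Algebr. Represent. Theory} 12 (2009), 513--541.

\bibitem{Hstring} M. Herschend. Solution to the Clebsch-Gordan problem for string algebras. \emph{J. Pure Appl. Algebra} 214 (2010), 1996--2008.

\bibitem{Krank} R. Kinser. The rank of a quiver representation. \emph{J. Algebra} 320 (2008), 2363--2387.

\bibitem{Ktree} R. Kinser. Rank functions on rooted tree quivers. \emph{Duke Math. J.} 152 (2010), 27--92.

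\bibitem{KS} R. Kinser and R. Schiffler. Idempotents in representation rings of quivers. arXiv:1009.0029.

\bibitem{OS} P. O'Sullivan. The generalised Jacobson-Morosov theorem. \emph{Mem. Amer. Math. Soc.} 207 (2010), no. 973.

\bibitem{Raz} Yu. P. Razmyslov. The Jacobson radical in PI-algebras. \emph{Algebra i Logika} 13 (1974), 337--360.

\bibitem{Sch} A. Schrijver. Tensor subalgebras and first fundamental theorems in invariant theory. \emph{J. Algebra} 319 (2008), 1305--1319.

\bibitem{Seg} G. Segal. The representation ring of a compact Lie group. \emph{Publ. Math. IH\'ES} 34 (1968), 113--128.

\bibitem{Zub} K. A. Zubrilin. Algebras satisfying Capelli identities. \emph{Mat. Sb.} 186 (1995), no. 3, 53--64.
\end{thebibliography}

\end{document}
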